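\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\def\irr#1{{\rm Irr}(#1)}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\def\fix#1#2{{\bf R}_{#1}(#2)}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\begin{document}

\title[Derangements and zeros of characters]{On subgroups generated by derangements and by zeros of characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(G\) be a finite transitive permutation group, and let \(D(G)\) be the subgroup generated by its derangements. Bailey, Cameron, Giudici and Royle asked which groups occur as \(G/D(G)\). We show that \emph{every finite group occurs, even with \(G\) primitive}. In particular, every finite group is a Frobenius--Wielandt complement. As an application, we construct for every \(h\) a solvable group of Fitting height \(h\) with \(h\) nonlinear irreducible characters \emph{no two of which have a common zero}. This is the largest number possible for that Fitting height, and it shows that a problem of Lewis, Morotti, Pacifici, Sanus and Tong-Viet admits no absolute bound.
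\end{abstract}

\maketitle

\section{Introduction}

Given a transitive permutation group \(G\) of finite degree \(n>1\), let \(D(G)\) be the subgroup generated by the \emph{derangements} of \(G\), that is, by the zeros of the permutation character. This normal subgroup was studied by H.~Zantema (\cite{Z}) and by R.A.~Bailey, P.J.~Cameron, M.~Giudici and G.F.~Royle (\cite{BCGR}). It is transitive, and its index divides \(n-1\). In most familiar examples \(D(G)=G\), whereas for a Frobenius group the quotient \(G/D(G)\) is a Frobenius complement, and so has a very restricted structure. Some quotients that are not Frobenius complements are constructed in \cite{BCGR}, where it is asked which groups can arise as \(G/D(G)\).

The question is tied to H.~Wielandt's generalization of the theorem of Frobenius (\cite{W}). That result concerns subgroups \(N\lhd L<G\) such that \(L\cap L^g\le N\) for all \(g\in G\setminus L\), and we call \(L/N\) a \emph{Frobenius--Wielandt complement}. C.M.~Scoppola proved in \cite{S} that there is no restriction on the \(p\)-groups appearing as such complements; see \cite{BCGS} for a survey, and for the relation with derangements. Our first result answers the question of \cite{BCGR}.

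\begin{ThmA}
Let \(H\) be a finite group, and let \(r\) be a prime not dividing \(|H|\). Then there exists a primitive permutation group \(G\), of degree a power of \(r\), such that \(D(G)\) is metanilpotent and \(G/D(G)\simeq H\).
\end{ThmA}

The condition on \(r\) is necessary, because \(|G:D(G)|\) divides \(n-1\). Also, ``metanilpotent'' cannot be improved to ``nilpotent'' (Remark~\ref{optimal}).

A related configuration appears in the work of M.~Bianchi, R.D.~Camina, M.L.~Lewis and E.~Pacifici on groups with one vanishing class size (\cite{BCLP}). Those authors convert a hypothesis on zeros of characters into a condition on \emph{all the elements outside a normal subgroup}. By splitting such elements into commuting parts of coprime orders, they reach a coprime action that is fixed-point free modulo the center. Here we first arrange, one prime at a time, that all the elements outside a normal subgroup act without fixed points, and then we use this action to confine the zeros of a character.

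The same method applies to irreducible characters. N.N.~Hung, A.~Moret\'o and L.~Morotti introduced in \cite{HMM} the graph in which two nonlinear irreducible characters are joined when they have a common zero. In \cite{LMPST}, M.L.~Lewis, L.~Morotti, E.~Pacifici, L.~Sanus and H.P.~Tong-Viet consider the problem of how many nonlinear irreducible characters one must take in order that two of them have a common zero. By Theorem~2 of that paper, four are enough in a simple group. We show that no number is enough for all finite groups, and we find the exact answer for solvable groups of given Fitting height.

\begin{ThmB}
Let \(h\) be a positive integer. Then the following conclusions hold.
\begin{enumeratei}
\item Among any \(h+1\) nonlinear irreducible characters of a finite solvable group of Fitting height at most \(h\), two have a common zero.
\item There exists a solvable group of odd order and Fitting height \(h\) having \(h\) nonlinear irreducible characters, no two of which have a common zero.
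\end{enumeratei}
\end{ThmB}

The new part is (b). We claim no originality for the upper bound (a), for which compare \cite{LMPST}; the proof we include is the argument of \cite[Lemma~3.1]{BCLP}.

Finally, we point out the origin of our main tool, the \(p\)-power map in a truncated free associative algebra. Power maps in quotients of free groups underlie Scoppola's work. The form used here is due to J.~Malestein and A.~Putman (\cite{MP}), who constructed representations of \(p\)-groups in which no element outside the Frattini subgroup has eigenvalue~\(1\), in order to study the homology of covering spaces. A.~Klukowski (\cite{K}) recast their construction through the Magnus embedding, and extended it to the elements outside the kernel of a finite solvable quotient. For Theorem~A we need an arbitrary finite quotient, and an irreducible module in which the elements with eigenvalue \(1\) generate \emph{exactly} the prescribed kernel. This is obtained in Theorem~\ref{linear}.

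In what follows, all groups other than free groups are finite. The classification of finite simple groups is not used.

\section{Preliminary results and notation}

We write \(\pi(G)\) for the set of primes dividing \(|G|\), and \(\fit G\) and \(\Phi(G)\) for the Fitting and Frattini subgroups of \(G\). Let \(W\) be a nonzero finite-dimensional module for a group \(L\) over some field. An element \(x\in L\) is \emph{fixed-point free} on \(W\) if \(\cent W x=0\), and we set
\[
\fix W L=\langle x\in L\mid \cent W x\neq 0\rangle .
\]
This is a normal subgroup of \(L\) containing the kernel of the action. Note that \(x\) is fixed-point free as soon as some power of \(x\) is.

The first lemma, which is taken from \cite{BCGR}, translates our problem into one on linear groups.

\begin{lemma}\label{affine}
Let \(W\) be a nonzero finite vector space, let \(L\le{\rm GL}(W)\), and let \(G=W\rtimes L\) act on \(W\) by affine maps. Then the following conclusions hold.
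\begin{enumeratei}
\item If \(x\in L\) is fixed-point free on \(W\), then every element of the coset \(Wx\) fixes exactly one point. Otherwise, \(Wx\) contains a derangement.
\item \(D(G)=W\rtimes\fix W L\).
\end{enumeratei}
\end{lemma}

\begin{proof}
The fixed points of \(w\mapsto wx+a\) are the solutions of \(w(1-x)=a\). If \(1-x\) is invertible, there is exactly one solution for each \(a\). If not, there is no solution for \(a\) outside the image of \(1-x\). This proves (a). The nontrivial translations are derangements, so \(W\le D(G)\), and (b) follows from (a).
\end{proof}

The next lemma allows us to work over the complex numbers.

\begin{lemma}\label{field}
Let \(U\) be an irreducible \(\C L\)-module, and let \(r\) be a prime not dividing \(|L|\). Then there exists an irreducible \(\F_rL\)-module \(W\) such that an element of \(L\) is fixed-point free on \(W\) if and only if it is fixed-point free on \(U\).
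\end{lemma}

\begin{proof}
Let \(k\) be an algebraic closure of \(\F_r\). As \(r\nmid|L|\), the character of \(U\) is the Brauer character of an irreducible \(kL\)-module \(U_0\) (\cite[Theorem~15.13]{I}). Thus each \(x\in L\) has the eigenvalue \(1\) with the same multiplicity on \(U\) and on \(U_0\). Choose an irreducible \(\F_rL\)-module \(W\) such that \(U_0\) is a constituent of \(W\otimes k\). Then \(W\otimes k\) is a direct sum of Galois conjugates of \(U_0\) (\cite[Theorem~9.21]{I}), and Galois conjugation does not change the multiplicity of the eigenvalue \(1\).
\end{proof}

We also need a standard property of free groups. As usual, \(K^m\) is the subgroup generated by the \(m\)-th powers of the elements of \(K\).

\begin{lemma}\label{free}
Let \(K\) be a normal subgroup of a free group \(F\), and suppose that \(g\in F\) has prime order \(p\) modulo \(K\). Then \(g^p\notin K'K^p\).
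\end{lemma}

\begin{proof}
Set \(T=\langle g\rangle K\), and consider the homomorphism \(T\to\Z/p\Z\) with kernel \(K\) that maps \(g\) to \(1\). By the Nielsen--Schreier theorem \(T\) is free, so this map lifts to a homomorphism \(\varphi:T\to\Z/p^2\Z\). We have \(\varphi(K)\le p\Z/p^2\Z\), whence \(\varphi(K'K^p)=0\). On the other hand \(\varphi(g)\equiv1\pmod p\), and so \(\varphi(g^p)\ne0\).
\end{proof}

Our last preliminary result concerns polynomials with a prescribed set of zeros.

\begin{lemma}\label{polynomial}
Let \(Y\) be a set of nonzero vectors of \(\F_p^n\), closed under multiplication by nonzero scalars, and let \(m>(n-1)(p-1)\) be an integer. Then there exists a homogeneous polynomial \(f\) of degree \(m\) over \(\F_p\) (possibly zero) such that, for \(v\in\F_p^n\), we have \(f(v)\ne0\) if and only if \(v\in Y\).
\end{lemma}

\begin{proof}
Given a one-dimensional subspace \(\Lambda\), choose independent linear forms \(a_1,\ldots,a_n\) such that \(\Lambda\) is defined by \(a_2=\cdots=a_n=0\). The polynomial
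\[
f_\Lambda=a_1^{\,m-(n-1)(p-1)}\prod_{i=2}^n\bigl(a_1^{p-1}-a_i^{p-1}\bigr)
\]
is homogeneous of degree \(m\). It is nonzero at \(v\) precisely when \(a_1(v)\ne0\) and \(a_i(v)=0\) for all \(i\ge2\), that is, when \(v\in\Lambda\setminus\{0\}\). Take \(f\) to be the sum of the \(f_\Lambda\) over all \(\Lambda\) that meet \(Y\).
\end{proof}

\section{When the elements outside a normal subgroup have no fixed points}

The main result of this section is Theorem~\ref{linear}, from which Theorem~A will follow quickly. We begin by treating a single prime. Up to equation~\eqref{scalar}, the proof below is the construction of \cite{MP} and \cite{K}, applied to the polynomial of Lemma~\ref{polynomial}. The zeros of that polynomial, together with a twist by a linear character, then give conclusion~(b).

\begin{proposition}\label{one prime}
Let \(K\) be a free group of finite rank \(n\ge1\), let \(p\) be a prime, and write \(\overline y\) for the image of \(y\in K\) in \(V=K/K'K^p\). Let \(Y\subseteq V\setminus\{0\}\) be closed under multiplication by nonzero scalars. Let \(u_1,\ldots,u_n\) be elements of \(K\) whose images form a basis of \(V\) and lie outside \(Y\). Then \(K\) has an irreducible complex representation \(\theta\), whose image is a finite \(p\)-group, with the following properties.
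\begin{enumeratei}
\item If \(\overline y\in Y\), then \(1\) is not an eigenvalue of \(\theta(y)\).
\item For every \(i\), the matrix \(\theta(u_i)\) has the eigenvalue \(1\).
\end{enumeratei}
\end{proposition}

\begin{proof}
Fix a free basis \(x_1,\ldots,x_n\) of \(K\), and use it to identify \(V\) with \(\F_p^n\). Let \(m>1\) be a power of \(p\) larger than \((n-1)(p-1)\), and let \(f\) be as in Lemma~\ref{polynomial}.

Let \(A\) be the quotient of the free associative algebra \(\F_p\langle X_1,\ldots,X_n\rangle\) by the span of the words of length greater than \(m\). Let \(J\) be the ideal of \(A\) spanned by the nonempty words. Since \(J^{m+1}=0\), the set \(1+J\) is a finite \(p\)-group, and \(C=1+J^m\) is a central subgroup of it, isomorphic to the additive group of \(J^m\). Define a homomorphism \(\mu:K\to1+J\) by \(\mu(x_i)=1+X_i\). If \(\overline y=(v_1,\ldots,v_n)\), then \(\mu(y)=1+b\) with \(b\equiv\sum v_iX_i\) modulo \(J^2\). As \(m\) is a power of the characteristic, we get
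\begin{equation}\label{power}
\mu(y)^m=1+b^m=1+\Bigl(\sum_i v_iX_i\Bigr)^m\in C .
\end{equation}

The words of length \(m\) form a basis of \(J^m\), and the coefficient of \(X_{i_1}\cdots X_{i_m}\) in \((\sum v_iX_i)^m\) is \(v_{i_1}\cdots v_{i_m}\). Define a linear map \(\psi:J^m\to\F_p\) as follows: a word with \(i_1\le\cdots\le i_m\) is sent to the coefficient of the corresponding monomial in \(f\), and every other word is sent to \(0\). Then \(\psi((\sum v_iX_i)^m)=f(v)\) for all \(v\in V\).

Let \(\zeta\) be a primitive complex \(p\)-th root of unity, and consider the linear character \(\lambda(1+c)=\zeta^{\psi(c)}\) of \(C\). In the representation of \(1+J\) induced from \(\lambda\), the central subgroup \(C\) acts by the scalars given by \(\lambda\). Compose this representation with \(\mu\), and let \(\theta_0\) be an irreducible constituent of the result. The image of \(\theta_0\) is a finite \(p\)-group, and \eqref{power} yields
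\begin{equation}\label{scalar}
\theta_0(y)^m=\zeta^{f(\overline y)}I\qquad\text{for all }y\in K .
\end{equation}

For each \(i\), choose an eigenvalue \(\alpha_i\) of \(\theta_0(u_i)\). Since \(f(\overline{u_i})=0\), we have \(\alpha_i^m=1\). The images of the \(u_i\) form a basis of \(K/K'K^m\simeq(\Z/m\Z)^n\), because they form a basis modulo \(p\). Hence there is a homomorphism \(\beta\) from \(K\) to the group of \(m\)-th roots of unity such that \(\beta(u_i)=\alpha_i^{-1}\) for all \(i\).

The representation \(\theta=\beta\theta_0\) is irreducible, its image is a finite \(p\)-group, and it satisfies (b). As \(\beta^m=1\), equation~\eqref{scalar} also holds for \(\theta\). So, if \(\overline y\in Y\), then \(\theta(y)^m\) is a scalar matrix different from \(I\), and (a) follows.
\end{proof}

We can now combine the various primes.

\begin{theorem}\label{linear}
Let \(H\) be a group. Then there exist a group \(L\) with \(\pi(L)=\pi(H)\), a nilpotent normal subgroup \(N\) of \(L\) with \(L/N\simeq H\), and an irreducible \(\C L\)-module \(U\), such that \(\fix U L=N\).
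\end{theorem}

\begin{proof}
We may assume \(H\neq1\). Choose an integer \(t\) with \(2^t\ge2|H|\), and let \(F\) be the free group on the symbols \(x_a\) (\(a\in H\)) and \(z_1,\ldots,z_t\). Let \(K\) be the kernel of the epimorphism \(F\to H\) given by \(x_a\mapsto a\) and \(z_j\mapsto1\). Then \(K\) is free of some finite rank \(n\geq 1\).

Fix \(p\in\pi(H)\). Conjugation makes \(V_p=K/K'K^p\) into an \(\F_pH\)-module. Let \(Y_p\) be the set of nonzero vectors of \(V_p\) that are fixed by some element of order \(p\) of \(H\). This set is \(H\)-invariant and closed under multiplication by nonzero scalars.

We claim that \(V_p\setminus Y_p\) spans \(V_p\). Let \(B\) be the free \(\F_pH\)-module with basis \(b_1,\ldots,b_t\). The assignments \(x_a\mapsto a\) and \(z_j\mapsto b_j\) define an epimorphism \(F\to B\rtimes H\), under which the preimage of \(B\) is \(K\). Thus \(B\) is a quotient of the module \(V_p\). For \(1\ne a\in H\), the subspace \(\cent B a\) has codimension at least \(t\) in \(B\). Since \(\cent{V_p}a\) lies in the preimage of \(\cent B a\), it has codimension at least \(t\) in \(V_p\). Therefore
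\[
|Y_p|<|H|\,p^{-t}\,|V_p|\le|V_p|/2 .
\]
So \(V_p\setminus Y_p\) is too large to lie in a proper subspace, and the claim is proved.

We may then choose \(u_{p,1},\ldots,u_{p,n}\in K\) whose images form a basis of \(V_p\) and lie outside \(Y_p\). Let \(\theta_p\) be the representation of \(K\) that Proposition~\ref{one prime} provides for these data. Let \(K_p\) be the intersection of the \(F\)-conjugates of \(\ker\theta_p\). There are finitely many such conjugates, each of them normal of \(p\)-power index in \(K\), so \(K/K_p\) is a finite \(p\)-group.

Now set
\[
K_0=\bigcap_{p\in\pi(H)}K_p,\qquad L=F/K_0,\qquad N=K/K_0 .
\]
The indices \(|K:K_p|\) are pairwise coprime, so \(N\) is naturally isomorphic to the direct product of the groups \(K/K_p\). In particular \(N\) is nilpotent, \(L/N\simeq H\) and \(\pi(L)=\pi(H)\). Moreover, \(\theta=\bigotimes_p\theta_p\) is an irreducible representation of \(N\). We take \(U\) to be any irreducible \(\C L\)-module whose restriction to \(N\) contains \(\theta\).

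\smallskip
Let us show that every \(g\in F\setminus K\) is fixed-point free on \(U\). Some power \(g_1\) of \(g\) has prime order modulo \(K\), say \(p\). Put \(y=g_1^p\). The image of \(y\) in \(V_p\) is nonzero by Lemma~\ref{free}, and it is fixed by \(g_1K\), so it lies in \(Y_p\). The same is then true for every \(F\)-conjugate \(y'\) of \(y\).

An eigenvalue of \(\theta(y')\) is a product \(\prod_{q\in\pi(H)}\alpha_q\), where \(\alpha_q\) is an eigenvalue of \(\theta_q(y')\), and hence a root of unity of \(q\)-power order. We have \(\alpha_p\ne1\) by Proposition~\ref{one prime}(a), and the factors have pairwise coprime orders, so the product is not \(1\). By Clifford's theorem, the restriction of \(U\) to \(N\) is a direct sum of conjugates of \(\theta\). It follows that \(y\) is fixed-point free on \(U\). Since \(y\) is a power of \(g\), the same holds for \(g\). This proves \(\fix U L\le N\).

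\smallskip
For the reverse inclusion, fix \(p\in\pi(H)\), and let \(w_i\) be the \(p\)-part of the element \(u_{p,i}K_0\) of \(N\). Then \(\theta_p(w_i)=\theta_p(u_{p,i})\), while \(\theta_q(w_i)=I\) for \(q\ne p\). By Proposition~\ref{one prime}(b), the matrix \(\theta(w_i)\) has the eigenvalue \(1\), whence \(w_i\in\fix U L\). The images of the \(u_{p,i}\) span \(V_p\), so by the Burnside basis theorem \(w_1,\ldots,w_n\) generate the Sylow \(p\)-subgroup of \(N\). As \(p\) was arbitrary, we get \(N\le\fix U L\), as wanted.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Take \(L\), \(N\) and \(U\) as in Theorem~\ref{linear}. Since \(r\) does not divide \(|L|\), Lemma~\ref{field} gives an irreducible \(\F_rL\)-module \(W\) with \(\fix W L=N\). The kernel of the action on \(W\) lies in \(N\), so after factoring it out we may assume \(L\le{\rm GL}(W)\). The affine group \(G=W\rtimes L\) has degree \(|W|\), and it is primitive because \(W\) is irreducible over the prime field. By Lemma~\ref{affine}(b) we have \(D(G)=W\rtimes N\). This group is metanilpotent, and \(G/D(G)\simeq L/N\simeq H\).
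\end{proof}

In the group just constructed, for \(g\in G\setminus L\) the subgroup \(L\cap L^g\) fixes a nonzero vector, and so it lies in \(N\). Thus \(H\simeq L/N\) is a Frobenius--Wielandt complement.

For the next section we need a variant that keeps the Fitting height under control.

\begin{corollary}\label{frattini}
Let \(H\) be a group, and let \(r\) be a prime not dividing \(|H|\). Then there exist a group \(L\) with \(\pi(L)=\pi(H)\), a normal subgroup \(N\le\Phi(L)\) of \(L\) with \(L/N\simeq H\), and a nonzero \(\F_rL\)-module \(W\) on which every element of \(L\setminus N\) is fixed-point free. If \(H\) is solvable, then \(L\) is solvable of the same Fitting height.
\end{corollary}

\begin{proof}
Theorem~\ref{linear} and Lemma~\ref{field} provide a group \(L_1\) with \(\pi(L_1)=\pi(H)\) and an \(\F_rL_1\)-module \(W\) such that \(N_1=\fix W{L_1}\) satisfies \(L_1/N_1\simeq H\). Let \(L\) be minimal among the subgroups of \(L_1\) with \(LN_1=L_1\), and set \(N=L\cap N_1\). Then \(L/N\simeq H\), and the elements of \(L\setminus N\) are fixed-point free on \(W\). A maximal subgroup of \(L\) not containing \(N\) would be a smaller supplement to \(N_1\), so \(N\le\Phi(L)\). By Gasch\"utz's theorem this gives \(\fit{L/N}=\fit L/N\), and the last claim follows.
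\end{proof}

\section{Theorem B}

In this section we pass from permutation characters to irreducible characters. In Corollary~2.5 and Theorem~3.3 of \cite{BCLP}, a Hall complement acts fixed-point freely on a normal Hall subgroup, modulo the center. The next lemma builds a similar configuration, in which only the elements outside a given normal subgroup are required to act in this way.

\begin{lemma}\label{character}
Let \(r\) be a prime, let \(L\) be a group, and let \(W\) be a nonzero \(\F_rL\)-module. Then \(L\) acts on an \(r\)-group \(E\) in such a way that \(G=E\rtimes L\) has an irreducible character \(\chi\), of degree \(|W|\), with the following properties.
\begin{enumeratei}
\item If \(x\in L\) is fixed-point free on \(W\), then \(|\chi(g)|=1\) for all \(g\in Ex\).
\item The zeros of \(\chi\) generate the subgroup \(E\rtimes\fix W L\).
\end{enumeratei}
\end{lemma}

\begin{proof}
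We use complex matrices with rows and columns indexed by \(W\). For a permutation \(\sigma\) of \(W\), let \(P(\sigma)\) be its permutation matrix. Let \(\varepsilon\) be a primitive \(r\)-th root of unity. For an affine function \(\varphi:W\to\F_r\), let \(\Delta(\varphi)\) be the diagonal matrix with entries \(\varepsilon^{\varphi(w)}\). The matrices \(\Delta(\varphi)\) form an \(r\)-group \(E_0\), which is normalized by \(P(\sigma)\) for every affine permutation \(\sigma\). Hence
\[
E=\{\Delta(\varphi)P(\tau)\mid \varphi\text{ an affine function, }\tau\text{ a translation}\}
\]
is an \(r\)-group, and each \(x\in L\) acts on \(E\) through conjugation by \(P(x)\). The map \(ex\mapsto eP(x)\) is a representation of \(G=E\rtimes L\). Let \(\chi\) be its character.

The group \(E_0\) acts on the coordinate lines by pairwise distinct linear characters, and the translations permute these lines transitively. So \(\chi_E\) is irreducible, and therefore \(\chi\in\irr G\).

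An element \(g\in Ex\) is represented by a monomial matrix whose nonzero entries are roots of unity. The underlying permutation is an affine map with linear part given by \(x\), and every such map arises from some \(g\in Ex\). We now apply Lemma~\ref{affine}(a) to the image of \(L\) in \({\rm GL}(W)\). If \(x\) is fixed-point free, then the matrix of \(g\) has exactly one nonzero diagonal entry, which proves (a). Otherwise some \(g\in Ex\) has zero diagonal, and so \(\chi(g)=0\). Finally, \(\chi\) vanishes on \(E\setminus E_0\), and this set generates \(E\) because \(E_0\) is a proper subgroup. Conclusion (b) follows.
\end{proof}

Together with Theorem~\ref{linear} and Lemma~\ref{field}, this gives at once the counterpart of Theorem~A for irreducible characters.

\begin{corollary}
For every group \(H\) there exist a group \(G\) and a nonlinear \(\chi\in\irr G\) such that the zeros of \(\chi\) generate a metanilpotent normal subgroup \(M\) with \(G/M\simeq H\).
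\end{corollary}

\begin{proof}[Proof of Theorem~B]
We start with (a). Let \(G=N_0\ge N_1\ge\cdots\ge N_h=1\) be a series of normal subgroups with nilpotent factors. For a nonlinear \(\chi\in\irr G\), let \(i=i(\chi)\) be the largest index such that \(\chi_{N_i}\) is irreducible, so that \(0\le i<h\).

As \(N_i/N_{i+1}\) is nilpotent, \cite[Theorem~6.22]{I} shows that \(\chi_{N_i}\) is induced from a character \(\xi\) of a subgroup \(X\), with \(N_{i+1}\le X\le N_i\), such that \(\xi_{N_{i+1}}\) is irreducible. Since \(\chi_{N_{i+1}}\) is reducible, we have \(X<N_i\). Using again the nilpotency of \(N_i/N_{i+1}\), we see that \(X\) lies in a proper normal subgroup \(X_\chi\) of \(N_i\). Then \(\chi\) vanishes on \(N_i\setminus X_\chi\).

Among \(h+1\) nonlinear irreducible characters there are two, say \(\chi\) and \(\eta\), with the same index \(i\). No group is the union of two proper subgroups, so some element of \(N_i\) lies outside \(X_\chi\cup X_\eta\). This element is a common zero of \(\chi\) and \(\eta\).

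\smallskip
We prove (b) by induction on \(h\). For \(h=1\), take a nonabelian group of order \(27\). Suppose now that \(H\) is solvable of odd order and Fitting height \(h\), and that \(\chi_1,\ldots,\chi_h\in\irr H\) are nonlinear with pairwise disjoint sets of zeros. Choose an odd prime \(r\) not dividing \(|H|\), and take \(L\), \(N\) and \(W\) as in Corollary~\ref{frattini}. Let \(G=E\rtimes L\) and \(\chi\) be given by Lemma~\ref{character}. Then \(G\) is solvable, of odd order and of Fitting height at most \(h+1\).

Set \(M=EN\), so that \(G/M\simeq H\), and regard \(\chi_1,\ldots,\chi_h\) as characters of \(G\). Their sets of zeros are still pairwise disjoint, and they lie in \(G\setminus M\), because \(M\) is contained in each kernel. On the other hand, the nonlinear character \(\chi\) has no zero in \(G\setminus M\), by Lemma~\ref{character}(a). Hence no two of \(\chi_1,\ldots,\chi_h,\chi\) have a common zero. By (a), the Fitting height of \(G\) is exactly \(h+1\), and the induction is complete.
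\end{proof}

\section{An example, some consequences and concluding remarks}

The groups built above are very large, but for \(h=3\) there is a small instance of Theorem~B(b).

\begin{example}
The subgroup \(L={\rm SL}(2,3)\) of \({\rm SL}(2,5)\) acts on the extraspecial group \(E\) of order \(5^3\) and exponent \(5\). It centralizes \(\zent E\), and it acts fixed-point freely on \(E/\zent E\). Let \(G=E\rtimes L\), a group of order \(3000\).

By coprimality, an irreducible character of \(E\) of degree \(5\) extends to some \(\chi\in\irr G\). Every element of \(G\setminus E\) is conjugate to some \(zx\), with \(1\ne x\in L\) and \(z\in\zent E=\cent E x\). The Glauberman correspondent of \(\chi_E\) with respect to \(\langle x\rangle\) is linear, so \(|\chi(zx)|=1\) by \cite[Theorem~13.6]{I}. Thus all the zeros of \(\chi\) lie in \(E\). In \(G/E\simeq L\), an irreducible character of degree \(2\) vanishes only on the elements of order \(4\), and the one of degree \(3\) vanishes only on those of order \(3\) or \(6\). So \(G\) has irreducible characters of degrees \(2\), \(3\) and \(5\), no two of which have a common zero.
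\end{example}

Theorem~\ref{linear} also has a geometric meaning. By a theorem of M.A.~Armstrong (\cite{A}), if a finite group \(\Gamma\) acts orthogonally on a sphere of dimension at least \(2\), then the fundamental group of the orbit space is the quotient of \(\Gamma\) by the subgroup generated by the elements having a fixed point. Applying this to the unit sphere of \(U\oplus U\), for an \(L\)-invariant inner product, we obtain the following.

\begin{corollary}
Every finite group is the fundamental group of the orbit space \(S^{2d-1}/\Gamma\), for some \(d\geq 2\) and some finite subgroup \(\Gamma\) of the unitary group \({\rm U}(d)\).
\end{corollary}

\begin{rem}\label{optimal}
Suppose that \(G\) is primitive and \(D(G)\) is nilpotent. Then \(G=W\rtimes L\) is affine and \(D(G)=\fit G=W\). By Lemma~\ref{affine}(b), every nontrivial element of \(L\) is fixed-point free, so \(G/D(G)\) is trivial or a Frobenius complement. For all other groups \(H\), therefore, the Fitting height of \(D(G)\) in Theorem~A is as small as it can be.
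\end{rem}

\begin{rem}
The theorem of I.M.~Isaacs (\cite{I70}) used in \cite{BCLP} states that, if all the classes of a nonabelian group \(G\) outside a proper normal subgroup \(M\) have the same size, then \(G/M\) is cyclic or all its nontrivial elements have prime order. No such restriction survives if only the \(r\)-parts of the class sizes are assumed to be equal and nontrivial. Indeed, let \(G=W\rtimes L\) be as in the proof of Theorem~A, and let \(M=D(G)\). Here \(W\) is a normal Sylow \(r\)-subgroup, and \(\cent W g=0\) for every \(g\in G\setminus M\). So all the classes outside \(M\) have size with \(r\)-part \(|W|\), whereas \(G/M\) is an arbitrary \(r'\)-group.
\end{rem}

We have made no attempt to keep the degree in Theorem~A small. It would be interesting to know how the least degree of a transitive group \(G\) with \(G/D(G)\simeq H\) grows with \(|H|\). We also leave open the question of which groups \(H\) occur when \(G\) is primitive and not of affine type.

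\end{document}
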